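\documentclass[11pt]{article}
\usepackage[vmargin={3cm,3.5cm},hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sob}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Planar Ising magnetization field: a short proof of the tail behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m$ be the scaling limit of the critical planar Ising magnetization in a
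region $A$. Camia, Garban and Newman \cite{CGN2} proved that
$\log\P[m>x]\sim -c\,x^{16}$, with $c$ independent of the boundary conditions.
We give a short proof, based on an elementary lattice inequality and an exchange
of two limits. The argument yields the following.
\begin{itemize}
\item[(i)] For all the domains and boundary conditions at once,
$\log\P[m>x]=-c\,|A|^{-15}x^{16}+O(x^{15})$.
\item[(ii)] Combined with the Lee--Yang theorem, it gives the
$\exp(-\tilde c\,|t|^{16/15})$ decay of $\E[e^{itm}]$.
\item[(iii)] The same inequality constructs the near-critical field in the plane.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Overview}

Given a planar domain $\Omega$ and a mesh $0<a\le1$, consider the Ising model at
$\beta=\beta_c$, without external field, on the sites $x\in\Z^2$ with
$ax\in\Omega$. Its magnetization field is
\[
\Phi^a:=a^{15/8}\sum_x\sigma_x\,\delta_{ax}\,.
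\]
The object of this paper is the limit provided by the following theorem.

\begin{theorem}[\cite{CGN1}]\label{th.limit}
Let $\Omega$ be the plane, or else a square or a bounded simply connected smooth
domain with $+$, $-$ or free boundary conditions. Then $\Phi^a$ has a limit in law
$\Phi^\infty$ in the Sobolev space $\Sob^{-3}$ as $a\to0$.
\end{theorem}

From now on $\Omega$ and its boundary conditions are as in this theorem, and
$A\subseteq\Omega$ is a bounded domain with piecewise smooth boundary and area
$|A|$. The case $A=\Omega$ is allowed. The magnetization $m^a:=\av{\Phi^a,1_A}$
converges in law to $m:=\av{\Phi^\infty,1_A}$ (see Remark~\ref{r.joint} for the
pairing with an indicator).

The first main theorem of \cite{CGN2} determines the tail of $m$. The proof there
constructs a free energy for the continuum field. It uses subadditivity on dyadic
squares, a further tiling for other squares, RSW circuits and the FK representation
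to compare boundary conditions, scale covariance to find the exponent, and finally
Kasahara's Tauberian theorem.

These steps can be avoided by looking at the \emph{derivative} of
$\log\E[e^{tm^a}]$, which is the mean of $m^a$ in an external field. We compare this
mean, one site at a time, with the magnetization of the infinite lattice. The total
error is bounded uniformly in the mesh, the field and the boundary conditions, and
this uniformity forces the asymptotics.

Several earlier works are close to this one. The bulk magnetization $M(H)$ in a
field $H$ was compared with that of a $+$ box in \cite{CGN0}, where the GHS
inequality is used in proving $M(H)\asymp H^{1/15}$. Camia, Jiang and Newman
\cite[Theorem 4]{CJN} showed that $M(H)/H^{1/15}$ converges as $H\to0$. Camia, El
Dakkak and Peccati \cite{CEP} studied, for squares, the very difference that we
bound in Proposition~\ref{pr.mean}. Starting from the results of \cite{CGN2}, they
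showed among other things that it is $o(t^{1/15})$, and related the limit in
\cite{CJN} to the free energy. For the full-plane field, the recent preprint
\cite{Dens} obtains much finer asymptotics, for the density of $m$, by a long
analysis of the boundary layer; the formula for the leading constant below appears
there. Finally, our bound on boundary influence is a special case of an inequality
of Ding, Song and Sun \cite[Theorem 1.1]{DSS}. The case we need follows in a few
lines from the four-copy method of Ellis and Monroe \cite{EM}. None of the results
mentioned in this paragraph is assumed in what follows.

\subsection{Main statements}

For $H\ge0$, let $M(H)$ be the mean spin in the translation-invariant $+$ state on
$\Z^2$ at $\beta_c$, with external field term $H\sum_x\sigma_x$.
Section~\ref{s.tail} is devoted to the following theorem, which contains every case
of Theorem 1.2 of \cite{CGN2}.

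\begin{theorem}\label{th.tail}
The limit $B:=\lim_{H\searrow0}M(H)/H^{1/15}$ exists in $(0,\infty)$. Whatever
$\Omega$ and its boundary conditions are, as $x\to\infty$,
\[
\log\P[m>x]=-\frac{x^{16}}{16\,(B|A|)^{15}}+O(x^{15})\,.
\]
\end{theorem}

The other main results of \cite{CGN2} (Theorems 1.3 and 1.4 and Proposition 1.5
there) then follow quickly. We derive them in Sections~\ref{s.analyt}
and~\ref{s.NC}, which are not needed for Theorem~\ref{th.tail}.

\begin{theorem}\label{th.analyt}
There is $\tilde c>0$ such that $|\E[e^{itm}]|\le e^{-\tilde c\,|t|^{16/15}}$ for
$|t|\ge1$. Consequently $m$ has a density, which is the restriction of an entire
function.
\end{theorem}

The bound is stated in \cite{CGN2} for all real $t$, but a neighborhood of $0$ has
to be excluded, since $|\E[e^{itm}]|\ge1-t^2\Var(m)/2$.

\begin{theorem}\label{th.NC}
Fix $h>0$, and let $\Phi^{a,h}_\Omega$ be the magnetization field of the model with
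external field $ha^{15/8}$. Then $\Phi^{a,h}_\Omega$ converges in law in $\Sob^{-3}$
as $a\to0$, both for bounded $\Omega$ and for $\Omega=\C$.
\end{theorem}

\subsection{Brief outline of proofs}

\begin{itemize}
\item A uniform field can only reduce the influence of the boundary on a spin.
Hence $\frac{d}{dt}\log\E[e^{tm^a}]$ stays within a constant of its bulk value.
Letting $a\to0$ and then $t\to\infty$ gives
$\frac{d}{dt}\log\E[e^{tm}]=B|A|\,t^{1/15}+O(1)$, and Cram\'er's change of measure
gives Theorem~\ref{th.tail}.
\item The Lee--Yang theorem and Vitali's theorem carry these asymptotics to complex
$t$ in the right half-plane. Theorem~\ref{th.analyt} follows because $t^{16/15}$ has
negative real part near the imaginary axis.
\item For Theorem~\ref{th.NC}, the bound on boundary influence controls the monotone
coupling between the plane and a large disk.
\end{itemize}

\section{Tail behavior}\label{s.tail}

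\subsection{Notation and exponential moments}

For a finite set $V\subset\Z^2$ and a field $u\in\R^V$, let $\av{\cdot}_u$ be the
probability measure on $\{\pm1\}^V$ with weights proportional to
\[
\exp\Bigl(\beta_c\sum_{\{x,y\}\subset V,\ x\sim y}\sigma_x\sigma_y
+\sum_{x\in V}u_x\sigma_x\Bigr).
\]
Put $g_x:=\beta_c\,\#\{y\notin V:y\sim x\}$. The fields $g$, $-g$ and $0$ give $+$,
$-$ and free boundary conditions, and every boundary condition acts as a field $w$
with $|w|\le g$ pointwise.

We use the FKG and Griffiths inequalities and the Gibbs property (see
\cite[Chapter 3]{FV}). Besides Theorem~\ref{th.limit}, the only facts we need about
the critical point are the standard zero-field estimates
\begin{equation}\label{e.input}
\av{\sigma_x}_g\le C\dist(x,\Z^2\setminus V)^{-1/8},
\qquad
\av{\sigma_x\sigma_y}_{\Z^2}\asymp(1+|x-y|)^{-1/4},
\end{equation}
with universal constants. See \cite[Lemma 5.4 and Proposition 5.5]{DHN} and
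\cite{Wu}; the first bound passes from the center of a box to general $V$ by FKG.
These estimates also underlie \cite{CGN1,CGN2}.

Unless stated otherwise, $V:=\{x\in\Z^2:ax\in A\}$, so that
$m^a=a^{15/8}\sum_{x\in V}\sigma_x$ and $a^2|V|\to|A|$. We write $C_A$ for constants
depending only on $A$. At most $C_A\,r/a$ sites of $V$ lie within distance $r$ of
its complement. Summing \eqref{e.input} over dyadic distances $r\le C_A/a$ gives
\begin{equation}\label{e.sums}
a^{15/8}\sum_{x\in V}\av{\sigma_x}_g\le C_A\,,
\qquad
a^{15/4}\sum_{x,y\in V}\av{\sigma_x\sigma_y}_{\Z^2}\le C_A\,.
\end{equation}

Set $\Lambda_a(t):=\log\E[e^{tm^a}]$ and $\Lambda(t):=\log\E[e^{tm}]$. For
completeness we include the proof of the next lemma, which follows \cite{CGN1}.

\begin{lemma}\label{l.exp}
For each $t\in\R$, one has $\sup_a\Lambda_a(t)<\infty$. Hence $\Lambda$ is finite
and smooth, and $\Lambda_a'(t)\to\Lambda'(t)$ as $a\to0$.
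\end{lemma}

\begin{proof}
Let $t\ge0$ and $\psi(t):=\log\av{e^{tm^a}}_g$. By FKG and spin-flip symmetry,
$\Lambda_a(\pm t)\le\psi(t)$. We have $\psi(0)=0$, and $\psi'(0)\le C_A$ by
\eqref{e.sums}. Moreover,
\[
\psi''(t)=\Var_{g+ta^{15/8}}(m^a)\le\Var_0(m^a)\le C_A\,,
\]
first by the GHS inequality (the case $v=0$ of Lemma~\ref{l.cov} below), and then by
Griffiths' inequality and \eqref{e.sums}. This proves the bound. As it holds for all
$t$, the variables $e^{tm^a}$ and $m^ae^{tm^a}$ are uniformly integrable, so their
means converge.
\end{proof}

\begin{remark}\label{r.joint}
Here is the routine meaning of $\av{\Phi^\infty,1_A}$. Let
$f_\delta\in C_c^\infty(A)$ take values in $[0,1]$ and equal $1$ at distance at
least $\delta$ from $\partial A$. The same correlation inequalities give
$|\E[\sigma_x]|\le\av{\sigma_x}_g$ and
$0\le\Cov(\sigma_x,\sigma_y)\le\av{\sigma_x\sigma_y}_{\Z^2}$. By \eqref{e.input},
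$\limsup_{a\to0}\E|m^a-\av{\Phi^a,f_\delta}|\le C_A\,\delta^{1/2}$. Thus
$\av{\Phi^\infty,f_\delta}$ has an $L^1$ limit $m$ as $\delta\to0$, and
$(\Phi^a,m^a)\to(\Phi^\infty,m)$ in law.
\end{remark}

\subsection{Asymptotic behavior of the moment generating function}

The tail will be read off from the following estimate.

\begin{proposition}\label{pr.mean}
The limit $B$ exists in $(0,\infty)$, and there is $K=K(A)$ such that
\[
\bigl|\Lambda'(t)-B|A|\,t^{1/15}\bigr|\le K\qquad\text{for all }t>0\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th.tail}]
Put $c:=\frac1{16}(B|A|)^{-15}$. Given a large $y$, choose $t$ so that
$B|A|\,t^{1/15}=y$. Integrating the proposition gives
$\Lambda(t)=\frac{15}{16}ty+O(t)$, that is,
\[
\Lambda(t)-ty=-c\,y^{16}+O(y^{15})\,.
\]
Markov's inequality $\P[m>y]\le e^{\Lambda(t)-ty}$ gives the upper bound.

For the lower bound, let $d\P_t:=e^{tm-\Lambda(t)}d\P$. Since $t$ is large,
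$|\Lambda'-y|\le K+1$ on $[t-1,t+1]$. Hence
\[
\E_t[e^{\pm(m-y)}]=e^{\Lambda(t\pm1)-\Lambda(t)\mp y}\le e^{K+1},
\]
and so $\P_t[\,|m-y|<K+3\,]\ge1-2e^{-2}\ge\frac12$. Returning to $\P$, we find
\[
\P[m>y-K-3]\ge\tfrac12\,e^{\Lambda(t)-t(y+K+3)}=e^{-c\,y^{16}+O(y^{15})}.
\]
It remains to take $y=x+K+3$.
\end{proof}

Proposition~\ref{pr.mean} rests on two lattice statements, proved in the next
subsection.

\begin{lemma}[Comparison with the bulk]\label{l.bulk}
Let $V\subset\Z^2$ be any finite set, let $H\ge0$, and let $\nu$ be a mixture of the
measures $\av{\cdot}_{H+w}$ with $|w|\le g$. Then for all $x\in V$,
\[
|\nu(\sigma_x)-M(H)|\le2\av{\sigma_x}_g\,.
\]
\end{lemma}

\begin{lemma}\label{l.pos}
One has $\limsup_{H\searrow0}M(H)/H^{1/15}>0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr.mean}]
Fix $t>0$ and put $H:=ta^{15/8}$. The number $\Lambda_a'(t)$ is the mean of $m^a$
under the measure tilted by $e^{tm^a}$. Conditioning on the spins outside $V$ shows
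that the restriction of this measure to $V$ is a mixture as in Lemma~\ref{l.bulk}.
Sum the lemma over $x\in V$ and use \eqref{e.sums}. Since
$a^{15/8}=a^2(t/H)^{1/15}$, we get
\[
\Bigl|\Lambda_a'(t)-a^2|V|\,\frac{M(H)}{H^{1/15}}\,t^{1/15}\Bigr|\le K\,,
\]
where $K$ depends only on $A$. Let $B_-$ and $B_+$ be the lower and upper limits of
$M(H)/H^{1/15}$ as $H\searrow0$. They do not depend on $t$. Letting $a\to0$ and
using Lemma~\ref{l.exp}, we see that both are finite and that
\[
\bigl|\Lambda'(t)-B_\pm|A|\,t^{1/15}\bigr|\le K\,.
\]
Thus $(B_+-B_-)|A|\,t^{1/15}\le2K$ for every $t$, which forces $B_+=B_-$. The common
value is positive by Lemma~\ref{l.pos}.
\end{proof}

\subsection{Lattice estimates}

We start with a form of the GHS inequality \cite{GHS} in which the weaker field may
change sign. It belongs to the family of inequalities of Lebowitz \cite{Leb}, and the
proof is the argument of Ellis and Monroe \cite{EM}, run with two different fields.

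\begin{lemma}\label{l.cov}
If $|v|\le u$ pointwise on a finite set $V$, then
$\Cov_u(\sigma_x,\sigma_y)\le\Cov_v(\sigma_x,\sigma_y)$ for all $x,y\in V$.
\end{lemma}

\begin{proof}
Take four independent configurations, $\sigma^1,\sigma^2$ with field $u$ and
$\sigma^3,\sigma^4$ with field $v$. At each site make the orthogonal change of
variables
\begin{align*}
p&=\tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),&
q&=\tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\
r&=\tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),&
s&=\tfrac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).
\end{align*}
The joint weight becomes
\[
\exp\Bigl(\beta_c\sum_{x\sim y}(p_xp_y+q_xq_y+r_xr_y+s_xs_y)
+\sum_x\bigl[(u_x+v_x)p_x+(u_x-v_x)q_x\bigr]\Bigr),
\]
and all the coefficients here are nonnegative.

At one site, $(p,q,r,s)$ ranges over the eight vectors $\pm2e_i$ and the eight
vectors of $\{\pm1\}^4$ whose coordinates have product $1$. This set is invariant
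under changing the signs of any two coordinates. So the sum of $p^iq^jr^ks^l$ over
it vanishes unless $i,j,k,l$ have the same parity, and in that case every term is
nonnegative, because $pqrs\ge0$. Expanding the exponential and summing site by site,
we conclude that every monomial in the new variables has nonnegative mean. Since
$\sigma^1-\sigma^2=r-s$ and $\sigma^3-\sigma^4=r+s$,
\[
\Cov_v(\sigma_x,\sigma_y)-\Cov_u(\sigma_x,\sigma_y)=\E[r_xs_y+s_xr_y]\ge0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.bulk}]
The infinite-volume state with field $H$, restricted to $V$, is also a mixture of
the stated form. By FKG, both $\nu(\sigma_x)$ and $M(H)$ therefore lie in the
interval $[\av{\sigma_x}_{H-g},\av{\sigma_x}_{H+g}]$. By spin-flip symmetry, its
length is
\[
\Delta(H):=\av{\sigma_x}_{g+H}+\av{\sigma_x}_{g-H}\,.
\]
Since $|g-H|\le g+H$, Lemma~\ref{l.cov} gives
\[
\Delta'(H)=\sum_{y\in V}\bigl[\Cov_{g+H}(\sigma_x,\sigma_y)
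-\Cov_{g-H}(\sigma_x,\sigma_y)\bigr]\le0\,.
\]
Hence $\Delta(H)\le\Delta(0)=2\av{\sigma_x}_g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.pos}]
We adapt the FKG argument used for positivity of the free energy in \cite{CGN2}.
Let $S_n$ be the total spin in a box of $n\times n$ sites under the zero-field
measure on $\Z^2$, and let $H:=n^{-15/8}$. By symmetry and \eqref{e.input},
$\E[e^{HS_n}]\ge1+\frac12H^2\,\E[S_n^2]\ge e^{\kappa}$ for a universal $\kappa>0$.
For every integer $k\ge1$,
\[
\kappa\,k^2\le\log\E[e^{HS_{kn}}]
\le H\,\frac{\E[S_{kn}e^{HS_{kn}}]}{\E[e^{HS_{kn}}]}
\le H\bigl((kn)^2M(H)+C(kn)^{15/8}\bigr).
\]
The first inequality is FKG, the second is convexity, and the third is
Lemma~\ref{l.bulk} with \eqref{e.sums} for a square. Dividing by $k^2$ and letting
$k\to\infty$ gives $\kappa\le n^2HM(H)=M(H)/H^{1/15}$. As $n$ is arbitrary, this
proves the lemma, and completes the proof of Theorem~\ref{th.tail}.
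\end{proof}

\section{Analyticity of the density of $m$}\label{s.analyt}

We use the Lee--Yang theorem \cite{LY,LS}: the partition function of a finite Ising
ferromagnet does not vanish if the field at every site has positive real part. The
passage from one ray to a zero-free sector is a classical device from the theory of
entire functions.

\begin{proof}[Proof of Theorem~\ref{th.analyt}]
By symmetry we may leave out the $-$ boundary conditions. Put
$Z_a(z):=\E[e^{zm^a}]$ and $Z(z):=\E[e^{zm}]$. By Lemma~\ref{l.exp}, $Z_a\to Z$
locally uniformly on $\C$. The function $Z_a$ has no zeros in $\{\re z>0\}$. Indeed,
one may apply the Lee--Yang theorem in finite volume with a small additional positive
field, and pass to the limit by Hurwitz's theorem. By Hurwitz's theorem again, $Z$
has no zeros there either.

With $\theta:=a^{15/8}$, the function $e^{\theta|V|z}Z_a(z)$ is a polynomial of
degree $|V|$ in $\zeta:=e^{2\theta z}$, whose roots $\zeta_j$ thus satisfy
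$|\zeta_j|\le1$. For $\re z>0$ it follows that
\[
\re\frac{Z_a'(z)}{Z_a(z)}=\theta\sum_j\re\frac{\zeta+\zeta_j}{\zeta-\zeta_j}\ge0\,.
\]
So $F:=Z'/Z$ is holomorphic in the right half-plane, with $\re F\ge0$.

The functions $z\mapsto t^{-1/15}F(tz)$, $t\ge1$, have nonnegative real part, and
are bounded at $z=1$ by Proposition~\ref{pr.mean}. They are therefore locally
uniformly bounded. The same proposition shows that, as $t\to\infty$, they converge
to $B|A|z^{1/15}$ for real $z>0$. By Vitali's theorem the convergence holds locally
uniformly in the half-plane. Integrating from $1$ to $z$, and using
$\Lambda(t)\sim\frac{15}{16}B|A|\,t^{16/15}$, we obtain
\[
t^{-16/15}\log|Z(tz)|\longrightarrow\tfrac{15}{16}B|A|\,\re\bigl(z^{16/15}\bigr).
\]
Since $\re F\ge0$, we have $|Z(it)|\le|Z(t(\eta+i))|$ for all $\eta>0$. Letting
$t\to\infty$ and then $\eta\to0$ gives
\[
\limsup_{t\to\infty}\,t^{-16/15}\log|Z(it)|
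\le\tfrac{15}{16}B|A|\cos\tfrac{8\pi}{15}<0\,.
\]
As $|Z(-it)|=|Z(it)|$, this is the required bound for large $|t|$. In particular the
law of $m$ is not carried by an arithmetic progression, so $|Z(it)|<1$ for all
$t\ne0$. By compactness the bound extends to $|t|\ge1$ with a smaller $\tilde c$.
Finally, since $16/15>1$, the Fourier inversion integral defines an entire function.
\end{proof}

\section{Near-critical magnetization fields}\label{s.NC}

As in \cite{CGN2}, the topology of $\Sob^{-3}$ in the plane is that of the complete
separable metric
\[
d(\Phi,\Psi):=\sum_{k\ge1}2^{-k}
\bigl(1\wedge\|(\Phi-\Psi)_{|Q_k}\|_{\Sob^{-3}(Q_k)}\bigr),
\qquad Q_k:=[-2^k,2^k]^2.
\]

\begin{proof}[Proof of Theorem~\ref{th.NC}]
For bounded $\Omega$ we argue as in \cite{CGN2}. Take $A=\Omega$. For any bounded
continuous function $G$ on $\Sob^{-3}$,
\[
\E[G(\Phi^{a,h}_\Omega)]=\E[G(\Phi^a)e^{hm^a}]\big/\E[e^{hm^a}]\,.
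\]
By Remark~\ref{r.joint} and Lemma~\ref{l.exp}, this converges to
$\E[G(\Phi^\infty)e^{hm}]/\E[e^{hm}]$.

For the plane, let $D_R$ be the disk of radius $R$ about the origin, with $+$
boundary conditions. Let $\Psi^a_R$ be $\Phi^{a,h}_{D_R}$ multiplied by a fixed
function in $C_c^\infty(D_R)$ equal to $1$ on $D_{R/2}$. By the bounded case,
$\Psi^a_R$ converges in law for $d$ as $a\to0$. By FKG we can couple the two models
so that each spin in the disk is at least the corresponding spin in the plane. If
$Q_k\subset D_{R/2}$, then $\Psi^a_R-\Phi^{a,h}_\C$ is a positive measure on $Q_k$.
By Lemma~\ref{l.bulk} and \eqref{e.input}, its expected mass is at most
\[
C\,a^{15/8}\cdot4^ka^{-2}\cdot(R/a)^{-1/8}=C\,4^kR^{-1/8}.
\]
By the Sobolev embedding, its $\Sob^{-3}(Q_k)$ norm is at most $C_k$ times its mass.
Therefore
\[
\sup_{a\le1}\E\bigl[d(\Psi^a_R,\Phi^{a,h}_\C)\bigr]\longrightarrow0
\qquad\text{as }R\to\infty\,.
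\]
It follows that the laws of $\Phi^{a,h}_\C$ are Cauchy, as $a\to0$, in the Prokhorov
metric. That metric is complete, so they converge.
\end{proof}

\end{document}
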